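\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\d{\,{\rm d}}
\def\pp{{\sf p}}
\def\E{\mathbb{E}\,}
\def\Q{\mathbf{Q}}
\def\HH{\mathbf{H}}
\def\D{\mathbb{D}}
\newcommand{\st}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Borel summation for the dyadic period function]
{The Minkowski question mark function: Borel summation for the dyadic period function and moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2008 Alkauskas conjectured that the moments of the Minkowski question mark function are the Borel sums of explicit divergent series of dyadic rationals. We prove this conjecture. We also recover the dyadic period function from the same series in its whole domain, and express every moment through binomial coefficients and Stirling numbers. The series comes from the point $\pp=0$ of a deformation in which $?(x)$ sits at $\pp=1$. We find the exact rate of convergence, of the form $\exp(-cn^{1/3})$, both for the Borel integral and for the known series coming from $\pp=2$. This disproves the conjectured geometric convergence of the latter. Finally, the two expansions represent the two Borel sums of one divergent series at $\pp=1$.
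\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction and main results}

Minkowski's function is given in terms of regular continued fractions by
\begin{equation}\label{min}
?([0,a_1,a_2,a_3,\ldots])=2^{1-a_1}-2^{1-(a_1+a_2)}+2^{1-(a_1+a_2+a_3)}-\cdots.
\end{equation}
It is an increasing homeomorphism of $[0,1]$, and the measure $\d?$ is singular \cite{denjoy,salem}. The Fourier coefficients of this measure tend to zero \cite{js}, and it is regular in the sense of potential theory \cite{mt}. This paper concerns its moments and their generating function, the \emph{dyadic period function}:
\[
m_L=\int_0^1x^L\d?(x),\qquad
G(z)=\sum_{L=1}^\infty m_Lz^{L-1}=\int_0^1\frac{x}{1-xz}\d?(x).
\]
The function $G$ is analytic in $\mathbb C\setminus[1,\infty)$ and satisfies a three term functional equation of Lewis--Zagier type \cite{ga1}. One has $m_1=\frac12$, but no closed form is known for $m_2=0.2909264764\ldots$.

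In \cite{ga2} Alkauskas placed $G$ in a family $G(\pp,z)$, $|\pp-2|\le1$, with $G(1,z)=G(z)$. He proved that the coefficients in
\[
G(\pp,z)=\sum_{n=0}^\infty(\pp-2)^n\HH_n(z)
\]
are rational functions, and that the series converges at $\pp=1$ for $|z|\le\frac34$. The functions $\HH_n$ are implicit: each is found by solving a linear system of order $n$. A formal expansion at $\pp=0$, where the family had not been defined, led him to the much simpler recurrence
\begin{equation}\label{rec}
\Q_0(z)=-\frac1{2z},\qquad
\Q_n(z)=\frac12\sum_{j=0}^{n-1}\frac{\Q^{(j)}_{n-j-1}(-1)}{j!}\Big(z^j-\frac1{z^{j+2}}\Big).
\end{equation}
Put
\[
\alpha_n(L)=\frac{\Q_n^{(L-1)}(-1)}{(L-1)!},\qquad
\Lambda_L(t)=\sum_{n=0}^\infty\alpha_n(L)\frac{t^n}{n!},\qquad
\Lambda(t,z)=\sum_{n=0}^\infty\Q_n(z-1)\frac{t^n}{n!}.
\]
On numerical grounds he conjectured that $\sum_n\alpha_n(L)$ is Borel summable to $m_L$. For $L=2$ this is the series
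\[
\frac12-\frac12+1-\frac52+\frac{25}4-16+43-\frac{971}8+\cdots.
\]
The conjecture is repeated in \cite{ga4}, where a different formula for $m_L$, a series of multiple Bessel integrals, is proved. It appears again in the problem list \cite[Section 7]{ga5}. Our first theorem settles it. Let
\[
\mathscr L=\{z:\ |z|<\sqrt2,\ |z-2|>\sqrt2\}.
\]

\begin{thm}\label{main}
The functions $\Lambda_L(t)$, and $\Lambda(t,z)$ for $z\ne1$, are entire in $t$.

$(i)$ For $L\ge1$ and $z\in\mathscr L$ one has the absolutely convergent integrals
\[
m_L=\int_0^\infty e^{-t}\Lambda_L(t)\d t,\qquad G(z)=\int_0^\infty e^{-t}\Lambda(t,z)\d t.
\]

$(ii)$ Locally uniformly in the whole cut plane $\mathbb C\setminus[1,\infty)$,
\[
G(z)=\lim_{\delta\to0+}\sum_{n=0}^\infty\frac{\Q_n(z-1)}{\Gamma(1+\delta n)}.
\]
\end{thm}

The recurrence can be solved, and the integral can be turned into a series. Let $\st nk$ be the unsigned Stirling numbers of the first kind, and let
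\[
C(i,j)=\binom{i+j-1}{i-1}+(-1)^i\binom{j-1}{i-1},\qquad i,j\ge1.
\]

\begin{cor}\label{explicit}
For $L\ge1$,
\[
m_L=\frac12+\sum_{n=1}^\infty\frac1{(n+1)!}\sum_{k=1}^n(-1)^k\st nk
\sum_{j_1+\cdots+j_r=k}\frac{C(L,j_1)C(j_1,j_2)\cdots C(j_{r-1},j_r)}{2^{r+1}}.
\]
The last sum is over all compositions of $k$, and the series in $n$ converges absolutely.
\end{cor}

For example, $m_2=\frac12-\frac14+\frac1{12}-\frac1{48}-\frac1{160}-\frac1{240}-\frac{19}{6720}-\cdots$.

We turn to the speed of convergence. The deformation has two sequences of moments, $m_L(\pp)$ and $M_L(\pp)$, for which
\begin{equation}\label{taylor}
\frac{m_L(\pp)}{\pp^L}=\sum_{n=0}^\infty\frac{\HH_n^{(L-1)}(0)}{(L-1)!}(\pp-2)^n,\qquad
M_L(\pp)=\sum_{n=0}^\infty\frac{\HH_n^{(L-1)}(1)}{(L-1)!}(\pp-2)^n.
\end{equation}
It is shown in \cite{ga2} that $\HH_n^{(L-1)}(0)$ decays faster than any power of $n$. The computations there suggested geometric decay, and the second series was conjectured to have radius of convergence $2-2^{-1/L}$. This is true for $L=1$. The next theorem shows that both predictions fail for every other $L$.

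\begin{thm}\label{rate}
For every $L\ge2$, and for $z\in\{0,1\}$,
\begin{align*}
\limsup_{t\to\infty}\ t^{-1/3}\log|e^{-t}\Lambda_L(t)|&=-3\cdot2^{-1/3}(\pi\log2)^{2/3}=-4.000\ldots,\\
\limsup_{n\to\infty}\ n^{-1/3}\log|\HH_n^{(L-1)}(z)|&=-3(\pi\log2)^{2/3}=-5.040\ldots.
\end{align*}
In particular, both series \eqref{taylor} have radius of convergence exactly $1$.
\end{thm}

\noindent{\it Remark.} This is consistent with the experiments. The quantity $(2-2^{-1/2})^{-n}$ exceeds $\exp(-5.04n^{1/3})$ up to $n=86$, while the computations in \cite{ga2} reach about $n=60$.

\medskip
The last theorem explains why the expansions at $\pp=0$ and $\pp=2$ give the same numbers. The function $m_L(\pp)$ is defined for $0\le\pp<1$ in Sections 2 and 3.

\begin{thm}\label{two}
For each $L\ge1$ there is a function $\mathcal B_L$, analytic in the strip $|\Im\xi|<2\pi\log2$ and of at most exponential growth in every narrower strip, such that
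\[
m_L(e^{-h})=\int_0^\infty\mathcal B_L(ht)e^{-t}\d t
\]
for all small real $h$ of either sign. Thus $m_L(\pp)$ is infinitely differentiable across $\pp=1$. For $L\ge2$ its Taylor series at $\pp=1$ has radius of convergence zero.
\end{thm}

\begin{cor}\label{holo}
For $L\ge2$ the sequence $\alpha_n(L)$ satisfies no nontrivial linear recurrence with coefficients polynomial in $n$.
\end{cor}

Theorem \ref{main} rests on the convergence of the $\pp$-continued fractions of \cite{ga2} in the closed disc
\[
\D=\{|\pp-\tfrac12|\le\tfrac12\}.
\]
We prove this by the classical method of value regions \cite{wall}. That method was applied in the disc $|\pp-2|\le1$ in \cite{ga2,ga3}, and by Altizio \cite{alt} in his work on Stern polynomials. Near $\pp=1$ a long run of an almost parabolic map acts as a complex translation. This is the M\"obius case of parabolic implosion \cite{douady}. It produces poles that accumulate at $\pp=1$, and we show that their contributions cannot cancel, because $?(x)$ is singular. The contour integrals for the Borel and Mittag-Leffler methods are standard \cite{hardy}. Two-sided Borel summation as in Theorem \ref{two} is known for series with poles at roots of unity; see Marmi and Sauzin \cite{ms}.

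Section 2 treats small $\pp$ and solves the recurrence \eqref{rec}. Section 3 deals with the disc $\D$ and with a neighbourhood of $\pp=1$. The upper bounds in Theorem \ref{rate} are proved in Section 4, Theorem \ref{main} in Section 5, the lower bounds in Section 6, and Theorem \ref{two} in Section 7. The Appendix contains an elementary inequality.

\section{$\pp$-continued fractions for small $\pp$}

Let the \emph{digits} $a_1,a_2,\ldots$ be independent random variables with $\mathbb P(a_i=a)=2^{-a}$, $a\in\mathbb N$. By \eqref{min}, the number $[0,a_1,a_2,\ldots]$ has distribution function $?(x)$. Put
\[
\mathcal T(v)=\frac{v+1}{\pp},\qquad [a]=1+\pp+\cdots+\pp^{a-1},\qquad
f_a(v)=\frac1{\mathcal T^a(v)}=\frac{\pp^a}{v+[a]},
\]
\[
X_k=X_k(\pp)=f_{a_1}\circ\cdots\circ f_{a_k}(0),\qquad X=X(\pp)=\lim_{k\to\infty}X_k.
\]
This is the $\pp$-continued fraction $[0,a_1,a_2,\ldots]_\pp$ of \cite{ga2}. Convergence will always come from the following standard fact.

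\begin{lem}\label{contr}
Let $U\ni0$ be a bounded convex domain and let $U'\subset U$ be compact. There is $\lambda<1$ with the following property. For any holomorphic maps $g_1,\ldots,g_k:U\to U'$, the composition $g_1\circ\cdots\circ g_k$ has image of diameter $O(\lambda^k)$, and derivative $O(\lambda^k)$ on the convex hull of $U'\cup\{0\}$. If each $g_i$ is replaced by another such map at uniform distance at most $\eta$, the composition changes by $O(\eta)$.
\end{lem}
\begin{proof}
By the Schwarz--Pick lemma, these maps contract the hyperbolic metric of $U$ by a factor $\lambda(U,U')<1$. The set $U'$ has finite hyperbolic diameter. For the last claim, replace one map at a time.
\end{proof}

Thus, if all $f_a$ map $U$ into $U'$ for $\pp$ in some set, then $X-X_k=O(\lambda^k)$ uniformly on that set and uniformly in the digits. We then define
\[
m_L(\pp)=\E X^L,\qquad \widehat m_L(\pp)=\E(X/\pp)^L,\qquad G(\pp,z)=\E K(X,z),
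\]
where
\[
K(v,z)=\frac12\Big(\frac1{1-z+v}+\frac v{1+(1-z)v}\Big)
\]
and $z$ is such that $K(X,z)$ is bounded.

We have $f_1(v)=\pp/(1+v)$ and $f_{a+1}=\pp f_a/(1+f_a)$. Conditioning on whether $a_1=1$, we see that the law of $X$ is the average of the laws of $\pp/(1+X)$ and $\pp X/(1+X)$. Consequently,
\begin{equation}\label{sym}
X\text{ and }\pp-X\text{ have the same law},\qquad G(\pp,z)=\E\frac{X}{\pp-zX}.
\end{equation}
So $G(\pp,z)=\sum_{L\ge1}\widehat m_L(\pp)z^{L-1}$ for small $z$, as in \cite{ga2}, and $G(1,z)=G(z)$.

\begin{prop}\label{small}
The fraction $X$ converges for $|\pp|<\frac14$, and $|X|\le2|\pp|$ there. For $z$ in a compact subset of $\mathbb C\setminus\{1\}$ and for small $\pp$,
\[
G(\pp,z)=\sum_{n=0}^\infty\Q_n(z-1)\pp^n,\qquad \widehat m_L(\pp)=\sum_{n=0}^\infty\alpha_n(L)\pp^n.
\]
One has $\alpha_0(L)=\frac12$, and for $n\ge1$
\begin{equation}\label{comp}
\alpha_n(L)=(-1)^n\sum_{j_1+\cdots+j_r=n}2^{-r-1}C(L,j_1)C(j_1,j_2)\cdots C(j_{r-1},j_r).
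\end{equation}
Moreover, $|\alpha_n(L)|\le2^L4^n$, and $|\alpha_n(L)|^{1/n}\to4$ for $L\ge2$.
\end{prop}
\begin{proof}
As in Worpitzky's theorem, the maps $\pp/(1+v)$ and $\pp v/(1+v)$ send the disc $|v|<\frac12$ into $|v|\le2|\pp|$. Hence so do all $f_a$. Therefore $X/\pp$ is analytic and bounded by $2$ for $|\pp|<\frac14$. Expanding $K$ in powers of $v$ gives
\[
G(\pp,z+1)=-\frac1{2z}+\frac12\sum_{j=1}^\infty\pp^j\,\widehat m_j(\pp)\big(z^{j-1}-z^{-j-1}\big).
\]
Since $\widehat m_j(\pp)$ is the coefficient of $z^{j-1}$ in $G(\pp,z)$, comparison of the powers of $\pp$ gives exactly \eqref{rec}.

The coefficient of $(z+1)^{L-1}$ in $z^{j-1}-z^{-j-1}$ is $(-1)^jC(L,j)$. So
\[
\alpha_n(L)=\frac12\sum_{j=1}^n(-1)^jC(L,j)\,\alpha_{n-j}(j),
\]
and iteration gives \eqref{comp}. The upper bound is Cauchy's estimate.

All $C(i,j)$ are non-negative, and $C(i,j)\ge1$ for $i\ge2$. Fix an even $J$ and keep in \eqref{comp} only the composition $(J,\ldots,J,j)$ with $1\le j\le J$. For $L\ge2$ this gives $\liminf|\alpha_n(L)|^{1/n}\ge\big(\frac12\binom{2J-1}{J}\big)^{1/J}$, which tends to $4$ as $J\to\infty$.
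\end{proof}

In particular, $\Lambda_L(t)$ and $\Lambda(t,z)$ are entire functions of exponential type.

\section{Complex case}

We use two value regions, a disc and a rectangle:
\[
V=\{|v-1|<\sqrt2\},\qquad R=\{-0.45<\Re v<2,\ |\Im v|<1\}.
\]
Note that $1/\xi\in V$ if and only if $|\xi+1|>\sqrt2$. Hence, for $z\in\mathscr L$, the poles $z-1$ and $1/(z-1)$ of $K(\cdot,z)$ lie outside $\overline V$.

Near $\pp=1$ we use the coordinates
\[
\pp=e^{-h},\qquad w=\frac{2\pi i\sigma}{h},\qquad\sigma=\pm1.
\]
The sign $\sigma$ plays no role in this section, and $w=\infty$ is allowed. The letter $W$ denotes a sufficiently large absolute constant. We have
\begin{equation}\label{power}
\mathcal T^a(v)=e^{ah}v+\frac{e^{ah}-1}{1-\pp}.
\end{equation}

\begin{lem}\label{local}
There are compact sets $V'\subset V$ and $R'\subset R$ such that for $|w|\ge W$:

$(i)$ $f_a(V)\subset V'$ if $|\Im w|\ge3$ or $a\le|w|-6$;

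$(ii)$ $f_a(R)\subset R'$ if $|\Im w|\ge\frac94$ or $a\le|w|-6$.
\end{lem}
\begin{proof}
Let $v\in V\cup R$, so that $|v|<2.5$, and let $\xi=\mathcal T^a(v)$. If $|\xi|>3$, then $1/\xi$ lies in the closed disc of radius $\frac13$ about $0$, which is contained in $V\cap R$.

Let $|\xi|\le3$. By \eqref{power},
\[
e^{ah}=\frac{1+(1-\pp)\xi}{1+(1-\pp)v}=\exp\big(h(\xi-v)+O(h^2)\big).
\]
Hence, for some integer $n$,
\begin{equation}\label{impl}
\xi=v+a-nw+O(h).
\end{equation}
If $a\le|w|-6$, then necessarily $n=0$.

In $(i)$, both $n=0$ and $n\ne0$ give $|\xi+1|\ge3-\sqrt2-O(h)\ge1.5>\sqrt2$. In $(ii)$, $n=0$ gives $\Re\xi\ge0.54$, and $n\ne0$ gives $|\Im\xi|\ge1.2$. So $1/\xi$ lies in one of the closed discs with diameters $[0,1/0.54]$ and $[0,\pm i/1.2]$. All three are contained in $R$.
\end{proof}

\begin{thm}\label{disc}
The convergents $X_k$ converge uniformly in $\pp\in\D$ and in the digits, and $X\in V$. The same holds in a neighbourhood of each point of $\D\setminus\{1\}$. Consequently, $\widehat m_L(\pp)$, and $G(\pp,z)$ for $z\in\mathscr L$, are continuous on $\D$ and analytic near each point of $\D\setminus\{1\}$.
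\end{thm}
\begin{proof}
Put $q=1/\pp$. The disc $\D$ corresponds to $\Re q\ge1$. Since
\[
\frac{2\pi i}{q-1}=\frac{2\pi i}h-\pi i+O(h),
\]
the points of $\D$ near $1$ satisfy $|\Im w|\ge\pi-O(h)>3$. They are covered by Lemma \ref{local}$(i)$.

Let $\pp\in\D\setminus\{0,1\}$. The disc $\mathcal T^a(\overline V)+1$ has centre $1+q+\cdots+q^{a-1}+2q^a$ and radius $\sqrt2|q|^a$. By Lemma \ref{ineq} it does not meet the closed disc of radius $\sqrt2$ about $0$. Hence $f_a(\overline V)\subset V$ for every $a$.

Further, $|\pp|<1$, so $[a]\to1/(1-\pp)$, and this limit has real part greater than $\frac12>\sqrt2-1$. Thus $f_a\to0$ as $a\to\infty$, uniformly on $\overline V$ and uniformly for nearby parameters. Only finitely many $a$ remain, so all $f_a$ map $V$ into one compact subset of $V$ throughout a neighbourhood of $\pp$. The point $\pp=0$ is covered by Proposition \ref{small}. Now use Lemma \ref{contr} and the compactness of $\D$.
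\end{proof}

For the exact rates we need finer information near $\pp=1$. Put $g_a(v)=1/(\pp^av+[a])$.

\begin{lem}\label{short}
Let $|w|\ge W$ and $v\in R$. If $a\le0.9|w|$, then both $f_a(v)$ and $g_a(v)$ equal $1/(a+v)+O(h)$, with an absolute implied constant. If $|\arg h|\le\pi/4$, the estimate for $f_a$ holds for all $a$.
\end{lem}
\begin{proof}
Let $|ah|\le1.8\pi$. By \eqref{power}, $\mathcal T^a(v)=a+v+O(a^2|h|)$. Also $|\mathcal T^a(v)|\gg a$. For large $a$ this holds because $(e^s-1)/s$ has no zeros in $|s|\le1.8\pi$, and for bounded $a$ it follows from the previous estimate. Since $|a+v|\ge0.55a$, the reciprocals differ by $O(h)$. The same argument applies to $\pp^av+[a]=e^{-ah}v+(1-e^{-ah})/(1-\pp)$.

If $|\arg h|\le\pi/4$ and $|ah|>1.8\pi$, then $|e^{ah}|>2$ and $|\mathcal T^a(v)|\gg1/|h|$. In this case both $f_a(v)$ and $1/(a+v)$ are $O(h)$.
\end{proof}

\begin{lem}\label{long}
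Fix $1\le j\le k$, put $A=a_j$, and let $B\ge1$ be an upper bound for the other digits among $a_1,\ldots,a_k$. Then
\begin{equation}\label{onelong}
X_k=\alpha+\frac{\beta}{\mathcal T^A(x)+y},
\end{equation}
where $\alpha,\beta,x,y$ are rational functions of $\pp$ with real coefficients which do not depend on $A$. For $|w|\ge\max(W,B/0.9)$ we have $\alpha,x,y\in R$ and
\[
\beta=O(\lambda^j),\qquad x=x_0+O(h),\qquad y=y_0+O(h),
\]
with absolute constants. Here $x_0=[0,a_{j+1},\ldots,a_k]$ and $y_0=[0,a_{j-1},\ldots,a_1]$.

If in addition $|\Im w|\ge\varepsilon$, where $0<\varepsilon<1$, and $|w|$ exceeds a constant depending only on $\varepsilon$, then $X_k=O(1/\varepsilon)$.
\end{lem}
\begin{proof}
Take $x=f_{a_{j+1}}\circ\cdots\circ f_{a_k}(0)$, and write
\[
f_{a_1}\circ\cdots\circ f_{a_{j-1}}(v)=\alpha+\frac{\beta v}{1+yv}.
\]
Composing on the right with $f_a$ moves the pole from $-1/y$ to $-(\pp^ay+[a])$. Hence $y=g_{a_{j-1}}\circ\cdots\circ g_{a_1}(0)$. The maps $1/(a+v)$ send $R$ into one compact subset of $R$, so the estimates follow from Lemmas \ref{short} and \ref{contr}.

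For the last claim, if $|\mathcal T^A(x)|>3$, the denominator in \eqref{onelong} has modulus at least $3-\sqrt5$. Otherwise, by \eqref{impl}, it equals $A+x_0+y_0-nw+O(h)$, which has modulus at least $\varepsilon/2$ for every integer $n$.
\end{proof}

\section{Decay of the Borel transform and of the Taylor coefficients}

For the series \eqref{taylor}, and only for them, we use two facts from \cite[Theorem 3.1, Propositions 4.2 and 4.3]{ga2}; the arguments only sketched there are completed in \cite{ga3}. First, $X(\pp)$ converges for $|\pp-2|\le1$, and $m_L(\pp)$ is analytic near each point $\pp\ne1$ of this closed disc. Second,
\begin{equation}\label{ML}
M_L(\pp)=\sum_{s=0}^L\binom Ls B_{L-s,s}(\pp)\,m_s(\pp),
\end{equation}
where the $B_{L,s}$ are rational functions with poles only in $|\pp|<1$, and $B_{L,s}(1)=\sum_{n\ge0}n^L2^{-n-1}>0$.

We treat two cases together.
\begin{itemize}
\item[(B)] $\Phi(\pp)$ is $\widehat m_L(\pp)$, or $G(\pp,z)$ with $z\in\mathscr L$. Accordingly, $b(t)$ is $e^{-t}\Lambda_L(t)$ or $e^{-t}\Lambda(t,z)$. We put
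\[
\zeta=1/\pp-1,\qquad J=\pp,\qquad\sigma=1,\qquad d=\pi.
\]
\item[(T)] $\Phi(\pp)$ is $\widehat m_L(\pp)$ or $M_L(\pp)$. For an integer $t\ge0$, $b(t)$ is the coefficient of $(2-\pp)^t$ in $\Phi$. We put
\[
\zeta=-\log(2-\pp),\qquad J=1,\qquad\sigma=-1,\qquad d=2\pi.
\]
\end{itemize}
In both cases $\Phi(\pp)=\E\varphi(\pp,X)$. Here $\varphi(\pp,v)$ is either $K(v,z)$ or a polynomial in $v$ with coefficients analytic at $\pp=1$. Expanding in $h$, we find $2\pi i/\zeta=w-id+O(1/w)$. Therefore
\begin{equation}\label{re}
\Re\zeta=\frac{2\pi\big(\Im w-d+O(1/|w|)\big)}{|w|^2\big(1+O(1/|w|)\big)}.
\end{equation}
Put
\[
c(d)=3\Big(\frac{\pi d\log^22}{2}\Big)^{1/3}.
\]
The two constants in Theorem \ref{rate} are $-c(\pi)$ and $-c(2\pi)$.

\begin{prop}\label{upper}
In all cases $b(t)\ll\exp(-ct^{1/3})$ for some $c>0$. If $\varphi$ is a polynomial, this holds for every $c<c(d)$. In case {\rm(B)} the bounds hold uniformly for $|\Im t|\le\pi/2$, $\Re t\ge0$, with $\Re t$ in place of $t$ on the right.
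\end{prop}
\begin{proof}
Fix $0<\varepsilon\le0.04$. By \eqref{re}, there is a small $\rho>0$ such that, for $|\zeta|\le2\rho$, $\tau\in\{\varepsilon,\frac94,3\}$ and $u>0$,
\begin{equation}\label{cusp}
|\Im w|<\tau\ \text{ and }\ |w|<u\quad\Longrightarrow\quad\Re\zeta<-\frac{2\pi(d-\tau-\varepsilon)}{u^2}.
\end{equation}
We also take $\rho$ so small that $|w|$ is large enough for the lemmas of Section 3. Let $\mathscr C$ be the polygonal path with vertices $-i\rho-\delta$, $-i\rho$, $i\rho$, $i\rho-\delta$. For small $\delta>0$ we have $|\Im w|\ge3$ on $\mathscr C\setminus\{0\}$, and
\begin{equation}\label{contour}
b(t)=\frac1{2\pi i}\int_{\mathscr C}J\Phi\,e^{t\zeta}\d\zeta+O(e^{-\delta t}).
\end{equation}
Indeed, $b(t)$ equals the same integral taken over a large circle in case (B), and over a vertical segment of length $2\pi$ in $\Re\zeta>0$ in case (T). By Theorem \ref{disc}, or by the first fact quoted above, the contour can be moved into $\Re\zeta\le-\delta$ except for the detour $\mathscr C$.

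Let $k=\lceil t\rceil$. In \eqref{contour} we may replace $X$ by $X_k$, with error $O(\lambda^k)$. We now move the contour separately for each choice of $a_1,\ldots,a_k$. Let $A\ge B$ be the two largest of these digits. Suppose that $\varphi(\pp,X_k)$ is bounded, independently of the digits, on a rectangle $-\eta\le\Re\zeta\le0$, $|\Im\zeta|\le\rho$, where $\eta\le\delta$. Then its integral is $O(e^{-\eta t})$.

Let $\varphi=K$. By Lemma \ref{local}$(i)$, $X_k\in V$ unless $|\Im w|<3$ and $|w|<A+6$. By \eqref{cusp} we may take
\[
\eta=\min\Big(\delta,\ \frac{2\pi(d-3-\varepsilon)}{(A+6)^2}\Big).
\]

Let $\varphi$ be a polynomial, and put $A'=\min(A+6,B/0.9)$. By Lemmas \ref{local}$(ii)$ and \ref{long}, $X_k=O(1/\varepsilon)$ outside the two sets
\[
\{|\Im w|<\varepsilon,\ |w|<A+6\},\qquad\{|\Im w|<\tfrac94,\ |w|<A'\}.
\]
So we may take
\[
\eta=\min\Big(\delta,\ \frac{2\pi(d-2\varepsilon)}{(A+6)^2},\ \frac{2\pi(d-\frac94-\varepsilon)}{A'^{\,2}}\Big).
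\]

It remains to average over the digits. We have $\mathbb P(A+6\ge u)\ll k2^{-u}$ and $\mathbb P(A'\ge u)\ll k^22^{-1.9u}$. If a positive random variable satisfies $\mathbb P(Z\ge u)\ll k^22^{-\gamma u}$, then for fixed $D>0$
\[
\E e^{-2\pi Dt/Z^2}\ll k^2\sum_{u=1}^\infty2^{-\gamma u}e^{-2\pi Dt/u^2}
=\exp\big(-(c(\gamma^2D)+o(1))t^{1/3}\big),
\]
because the minimum of $\gamma u\log2+2\pi Dt/u^2$ is $c(\gamma^2D)t^{1/3}$. This proves the first claim.

For $d\ge\pi$ and $\varepsilon\le0.04$ one has $1.9^2(d-\frac94-\varepsilon)>d-2\varepsilon$. So in the polynomial case $|b(t)|\le\exp\big(-(c(d-2\varepsilon)+o(1))t^{1/3}\big)$, and $\varepsilon$ is arbitrarily small. Finally, all contours are bounded, so a bounded imaginary part of $t$ affects only the implied constants.
\end{proof}

\section{The proof: approach through $\pp=0$}

\noindent{\bf Proof of Theorem \ref{main}.} $(i)$ In case (B), termwise integration and Proposition \ref{small} give
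\begin{equation}\label{laplace}
J\Phi=\int_0^\infty b(t)e^{-t\zeta}\d t
\end{equation}
for large real $\zeta$. By Theorem \ref{disc} and Proposition \ref{upper}, both sides are analytic for $\Re\zeta>0$ and continuous for $\Re\zeta\ge0$. So \eqref{laplace} holds in this closed half plane. At $\zeta=0$ it is the required formula.

$(ii)$ For small $\delta>0$ the set $P_\delta=\{e^{-h}:\Re h\ge\pi\delta\ge|\Im h|\}$ lies in the interior of $\D$. We claim that the distance from $X(\pp)$ to $[0,1]$ tends to zero with $\delta$, uniformly in $\pp\in P_\delta$ and in the digits.

Fix a small $\eta>0$. If $|h|\le\eta$, then $X(\pp)=X(1)+O(\eta)$ by Lemmas \ref{short} and \ref{contr}. If $|\pp|\le\eta$, then $|X|\le2\eta$. The remaining points of $P_\delta$ lie within $\pi\delta$ of a fixed compact subinterval of $(0,1)$. On that interval $X\in[0,1]$, and near it the functions $X$ are uniformly Lipschitz, being analytic and uniformly bounded. This proves the claim.

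Let $z$ range over a compact subset of $\mathbb C\setminus[1,\infty)$. Then $K(v,z)$ is bounded for $v$ near $[0,1]$. So for small $\delta$ the function $G(\pp,z)$ is analytic and uniformly bounded on $P_\delta$. Let $\mathscr H$ be a Hankel contour, made of a circle about $0$ and the two sides of the negative axis outside it. If the radius is large, Hankel's formula for $1/\Gamma$ and Proposition \ref{small} give
\[
\sum_{n=0}^\infty\frac{\Q_n(z-1)}{\Gamma(1+\delta n)}=\frac1{2\pi i}\int_{\mathscr H}G(u^{-\delta},z)\,\frac{e^u}u\d u.
\]
We may shrink the radius to $e^\pi$, since $u^{-\delta}$ stays in $P_\delta$. For fixed $u$ we have $G(u^{-\delta},z)\to G(z)$ as $\delta\to0$, uniformly in $z$. Dominated convergence finishes the proof. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{explicit}.} For $|u|<1$ put
\[
\Psi(u)=\Lambda_L\big(-\log(1-u)\big)=\sum_{n=0}^\infty\Psi_nu^n,\qquad
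\Psi_n=\frac1{n!}\sum_{k=0}^n\st nk\alpha_k(L).
\]
The argument $t=-\log(1-u)$ satisfies $|\Im t|<\pi/2$ and $\Re t>-\log2$. By Proposition \ref{upper},
\[
\Psi(u)\ll\frac1{|1-u|\log^2(20/|1-u|)}.
\]
Hence $\Psi$ belongs to the Hardy space $H^1$, and Hardy's inequality \cite[Chapter 3]{duren} gives $\sum|\Psi_n|/(n+1)<\infty$. By Theorem \ref{main}, $m_L=\int_0^1\Psi(u)\d u=\sum\Psi_n/(n+1)$. Now insert \eqref{comp}. \qed

\section{The exact rate of convergence}

\noindent{\bf Proof of Theorem \ref{rate}.} The upper bounds are in Proposition \ref{upper}. For the lower bounds, let $L\ge2$ and let $\Phi$ be $\widehat m_L$ or $M_L$, in case (B) or (T). By \eqref{sym}, each $X^s$ may be replaced by $\frac12(X^s+(\pp-X)^s)$ under the expectation. This polynomial has degree $2\lfloor s/2\rfloor$, and its leading coefficient is positive at $\pp=1$. In view of \eqref{ML}, we may therefore assume that
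\[
\varphi(\pp,v)=\sum_{l=0}^{\ell}\varphi_l(\pp)v^l,\qquad \ell\ge2\text{ is even},\qquad\varphi_\ell(1)\ne0.
\]

Suppose that $b(t)\ll\exp(-c't^{1/3})$ for some $c'>c(d)$. We shall deduce that a certain singular measure has square-summable Fourier coefficients.

Put $\kappa=\log2/(4\pi d)$. For a large integer $m$ let $N=\lfloor m/\kappa\rfloor$. Then
\begin{equation}\label{scale}
2\pi md=\tfrac12N\log2+O(1),\qquad c(d)(mN^2)^{1/3}=\tfrac32N\log2+O(1).
\end{equation}
Fix a small $\varepsilon\in(0,d/10)$. Let $S$ be the segment $\Im w=d+\varepsilon$, $|\Re w-N|\le N^{2/3}$, oriented from left to right, and put
\[
I_m=\int_S\Phi\,\psi\d w,\qquad\psi(w)=\exp\big(-2\pi imw-(w-N)^2\big).
\]
For bounded $\Im w$ we have $|\psi(w)|\asymp\exp\big(2\pi m\Im w-(\Re w-N)^2\big)$.

\medskip
{\it Step 1. The assumption implies $I_m\ll2^{-(1+\delta)N}$ for some $\delta>0$.}

By \eqref{re}, $\Re\zeta>0$ on $S$. So \eqref{laplace} holds there; in case (T) the integral is to be read as a sum. Split it at $t_0=(1-\varepsilon)mN^2$. The part $t>t_0$ contributes
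\[
\ll\exp\big(2\pi m(d+\varepsilon)-(c'-\varepsilon)t_0^{1/3}\big)
\]
to $I_m$. By \eqref{scale}, this is $O(2^{-(1+\delta)N})$ if $\varepsilon$ is small enough.

The part $t\le t_0$ is entire in $\zeta$. For this part we move $S$ down to $\Im w=d-Y$, where $Y$ is a large constant. The vertical sides contribute $\exp(-N^{4/3}+O(N))$. On the new segment $-\Re\zeta=2\pi(Y+o(1))/N^2$, so it contributes at most
\[
\exp\big(2\pi m\,(d-Y+(1-\varepsilon)Y+o(1))\big).
\]
This is $O(4^{-N})$ when $\varepsilon Y>5d$.

\medskip
{\it Step 2. Reduction to one large digit.}

We now evaluate $I_m$ without using the assumption. Call a term negligible if it is $O(2^{-1.01N})$. By Lemma \ref{local}$(ii)$, all convergents are uniformly bounded on $S$, and by \eqref{scale}, $\int_S|\psi||\d w|\ll2^{0.55N}$. So we may replace $X$ by $X_k$, where $k=N^2$.

Call a digit among $a_1,\ldots,a_k$ large if it exceeds $0.8N$. The probability that two digits are large, or that some digit exceeds $1.6N$, is $O(k^22^{-1.6N})$. These events contribute a negligible amount.

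Consider the box
\[
\Pi=\{|\Re w-N|\le N^{2/3},\ -4d\le\Im w\le d+\varepsilon\}.
\]
The integral of $|\psi|$ over its three sides other than $S$ is $O(4^{-N})$. If no digit is large, then $X_k$ is analytic and bounded on $\Pi$ by Lemma \ref{local}, and the contribution is negligible.

There remains the case of exactly one large digit $A=a_j\le1.6N$. Let $B\le0.8N$ be the maximum of the other digits, and use the notation of Lemma \ref{long}. Put
\[
s(h)=\frac1h\log\frac{1+(1-\pp)x}{1-(1-\pp)y},\qquad s_0=x_0+y_0,\qquad s_1=s'(0),\qquad\beta_0=\beta|_{h=0}.
\]
In the disc $|h|\le\min(2\pi/W,\,1.8\pi/B)$ the function $s$ is analytic, and $s=s_0+O(h)$ with an absolute constant. So $s_1$ is real and bounded by an absolute constant. The Schwarz lemma, applied to $(s-s_0)/h$ and to $\beta$, gives
\begin{equation}\label{second}
s=s_0+s_1h+O(B|h|^2),\qquad\beta=\beta_0+O(\lambda^jB|h|).
\end{equation}
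On $\Pi$, $|h|$ is at most $0.9$ times the radius of this disc. Hence $s'(h)=O(1)$ and ${\rm d}s/{\rm d}w=O(N^{-2})$ there. From \eqref{power} and $e^{hw}=1$ we obtain
\begin{equation}\label{denom}
\mathcal T^A(x)+y=\frac{1-(1-\pp)y}{1-\pp}\Big(e^{h(A+s-w)}-1\Big).
\end{equation}
On $\Pi$ we have $|h(A+s-w)|\le1.3\pi$. So \eqref{denom} is $A+s-w$ times a factor bounded away from $0$ and $\infty$.

Write $A=N+r$. If $|r|>\frac12N^{2/3}$, then $X_k$ is bounded on the part of $\Pi$ with $|\Re w-N|\le\frac14N^{2/3}$. We move the contour across that part, and the contribution is again negligible. If $|r|\le\frac12N^{2/3}$, then $X_k$ is bounded on $\partial\Pi$. By Rouch\'e's theorem, $A+s-w$ has exactly one zero in $\Pi$, namely
\[
w_*=A+s_0+O(1/N).
\]
In this case the integral of $\varphi(\pp,X_k)\psi$ over $S$ is $-2\pi i$ times the residue at $w_*$, up to $O(4^{-N})$.

\medskip
{\it Step 3. The residue.}

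For $|w-w_*|\le1$, formulas \eqref{onelong} and \eqref{denom} give
\[
X_k=\alpha-\frac{\beta\,(1+O(1/N))}{w-w_*}.
\]
So the principal part of $\varphi(\pp,X_k)$ at $w_*$ is $\sum_{l=1}^\ell\gamma_l(w-w_*)^{-l}$, where
\[
\gamma_l=O(\lambda^j),\qquad\gamma_\ell=\varphi_\ell(1)\beta_0^\ell+O(\lambda^jB/N).
\]
At $w_*$ we have $h=2\pi i\sigma/N+O((1+|r|)/N^2)$. Since $A$ is an integer and $m=\kappa N+O(1)$, formula \eqref{second} gives
\[
e^{-2\pi imw_*}=e^{-2\pi ims_0}\,e^{4\pi^2\sigma\kappa s_1}\Big(1+O\Big(\frac{B+|r|}N\Big)\Big).
\]
The residue is $\sum_l\gamma_l\psi^{(l-1)}(w_*)/(l-1)!$. Its main term comes from $l=\ell$, with all derivatives falling on $e^{-2\pi imw}$. Thus the residue equals
\begin{equation}\label{res}
\varphi_\ell(1)\frac{(-2\pi im)^{\ell-1}}{(\ell-1)!}
\Big(\beta_0^\ell\,e^{4\pi^2\sigma\kappa s_1}e^{-(r+s_0)^2}e^{-2\pi ims_0}
+O\Big(\frac{\lambda^jBe^{-r^2/2}}N\Big)\Big).
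\end{equation}

\medskip
{\it Step 4. Summation.}

Multiply \eqref{res} by $\mathbb P(a_j=A)=2^{-N-r}$, sum over $r$ and $j$, and average over the other digits. Since $\E B\ll\log N$, the error terms add up to $O(m^{\ell-1}2^{-N}\log N/N)$. Within the same error we may drop the conditions $|r|\le\frac12N^{2/3}$ and $B\le0.8N$ from the main term.

We may also let $k\to\infty$ in the main term. Indeed, let $i\ge j$ and let $B_i$ be the largest of $a_1,\ldots,a_{i+1}$ with $a_j$ omitted. By Lemma \ref{contr}, appending $a_{i+1}$ changes $x$, and hence $s$, by $O(\lambda^{i-j})$ on a disc of radius $\gg1/B_i$. So it changes $s_0$ by $O(\lambda^{i-j})$ and $s_1$ by $O(\lambda^{i-j}B_i)$. Thus $s_0$ and $s_1$ converge in mean to bounded real random variables, which we denote by the same letters. As $\beta_0=O(\lambda^j)$, the total change is $O(m^{\ell}2^{-N}k\lambda^k\log k)$.

We arrive at
\begin{equation}\label{Im}
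I_m=\varphi_\ell(1)\frac{(-2\pi i)^\ell m^{\ell-1}}{(\ell-1)!}\,2^{-N}
\Big(\widehat\nu(m)+O\Big(\frac{\log N}N\Big)\Big).
\end{equation}
Here $\widehat\nu(m)=\int e^{-2\pi imu}\d\nu(u)$, and $\nu$ is the following measure on $\mathbb R/\mathbb Z$, independent of $m$:
\[
\nu=\sum_{j=1}^\infty\E\Big[\beta_0^\ell\,e^{4\pi^2\sigma\kappa s_1}\sum_{r\in\mathbb Z}2^{-r}e^{-(r+s_0)^2}\,\delta_{s_0}\Big].
\]
In the $j$th term $\delta_{s_0}$ is the unit mass at
\[
s_0=[0,a_{j+1},a_{j+2},\ldots]+[0,a_{j-1},\ldots,a_1].
\]

The measure $\nu$ is finite. It is positive because $\ell$ is even, and it is nonzero because $\beta_0=1$ for $j=1$. It is absolutely continuous with respect to a countable mixture of rational translates of $\d?$. Hence $\nu$ is singular.

On the other hand, Step 1 and \eqref{Im} give $\widehat\nu(m)\ll\log m/m$. Then $\sum_{m\in\mathbb Z}|\widehat\nu(m)|^2<\infty$, so $\nu$ has a density in $L^2$. This contradiction proves the theorem. \qed

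\section{Approach through $\pp=1$}

\noindent{\bf Proof of Theorem \ref{two}.} Put $\Delta_k=X_k^L-X_{k-1}^L$, where $X_0=0$, and $A_k=\max(a_1,\ldots,a_k)$. Regard $\Delta_k$ as a function of $u=1/h$. By Lemmas \ref{local} and \ref{contr}, there is an absolute constant $D$ such that $\Delta_k$ is analytic and $O(\lambda^k)$ on and outside the boundary $\mathscr R_k$ of the rectangle
\[
|\Re u|\le D,\qquad|\Im u|\le D+\frac{A_k}{2\pi},
\]
including $u=\infty$. Define
\[
\mathcal B_L(\xi)=\sum_{k=1}^\infty\E\frac1{2\pi i}\oint_{\mathscr R_k}\Delta_k(u)\,e^{u\xi}\,\frac{{\rm d}u}u.
\]
The $k$th integral is $\ll\lambda^kA_k\exp\big(2D|\xi|+A_k|\Im\xi|/2\pi\big)$. Since $\mathbb P(A_k=a)\le k2^{-a}$, the series converges for $|\Im\xi|<2\pi\log2$. Its sum is analytic, and it is $O(e^{2D|\xi|})$ in every narrower strip.

For real $h$ with $0<|h|<1/(2D)$, Fubini's theorem and the residue at the exterior point $u=1/h$ give
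\[
\int_0^\infty\mathcal B_L(ht)e^{-t}\d t
=\sum_{k=1}^\infty\E\frac1{2\pi i}\oint_{\mathscr R_k}\frac{\Delta_k(u)\d u}{u(1-hu)}
=\sum_{k=1}^\infty\E\Delta_k(1/h)=m_L(e^{-h}).
\]
For $h=0$ use the residue at infinity. Cauchy's estimates in the strip allow differentiation under the integral. So $m_L(e^{-h})$ is smooth near $0$, with Taylor series $\sum_n\mathcal B_L^{(n)}(0)h^n$.

Suppose this series had a positive radius of convergence. Then $\mathcal B_L$ would be entire of exponential type, and the series would converge to $m_L(e^{-h})$ for small $h$. By Theorem \ref{disc}, $\widehat m_L$ would be analytic in a neighbourhood of all of $\D$. The detour in \eqref{contour} could then be removed, and $e^{-t}\Lambda_L(t)$ would decay exponentially. For $L\ge2$ this contradicts Theorem \ref{rate}. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{holo}.} By Proposition \ref{small}, the numbers $2^{n+1}\alpha_n(L)$ are integers of at most exponential growth. A recurrence would therefore make $\widehat m_L(\pp)$ a $G$-function in the sense of Siegel. By the theorems of Chudnovsky and Katz, the minimal differential equation of a $G$-function has only regular singular points \cite{andre}. So, as $\pp\to1-$, the function $\widehat m_L$ would be a finite sum of terms $(1-\pp)^a\log^k(1-\pp)$ multiplied by convergent power series. By the uniqueness of such expansions, its Taylor series at $\pp=1$ would converge. This contradicts Theorem \ref{two}. \qed

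\appendix
\section{An auxiliary lemma}

The following inequality was used in Theorem \ref{disc}. Related lower bounds for the geometric sum $1+q+\cdots+q^{a-1}$ can be found in \cite{alt}.

\begin{lem}\label{ineq}
For $\Re q\ge1$ and $a\in\mathbb N$,
\[
|1+q+\cdots+q^{a-1}+2q^a|>\sqrt2\,(1+|q|^a).
\]
\end{lem}
\begin{proof}
Denote the sum by $S_a$. Since $(q-1)S_a=q^a(2q-1)-1$ and $S_a(1)=a+2$, it has no zeros in $\Re q\ge1$. The function $|1/S_a|+|q^a/S_a|$ is therefore subharmonic there. It is at most $\frac23$ at $q=1$ and equals $\frac12$ at $q=\infty$. By the maximum principle and symmetry, it is enough to treat $q=1+i\tan\theta$ with $0<\theta<\pi/2$.

Put $\phi=a\theta$ and $\varrho=|q|^a=(\cos\theta)^{-a}$. Then $\log\varrho\ge\phi\theta/2$. The claim reads
\[
\varrho^2(1+4\tan^2\theta)+1-2\varrho(\cos\phi-2\tan\theta\sin\phi)>2(1+\varrho)^2\tan^2\theta.
\]
After division by $4\varrho\tan^2\theta$ it becomes $E>1/\varrho$, where
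\[
E=\Big(1+\frac1{\sin^2\theta}\Big)\frac{(\varrho-1)^2}{4\varrho}+\cot^2\theta\,\sin^2\frac\phi2+\cot\theta\,\sin\phi.
\]

If $\phi\le\pi-\theta$, then $\sin\phi\ge\sin\theta$, and $E>\cos\theta\ge1/\varrho$.

Otherwise $a\ge2$ and $\phi>2\pi/3$. We have $(\varrho-1)^2/(4\varrho)=\sinh^2(\frac12\log\varrho)\ge\phi^2\theta^2/16$. Completing the square in the last two terms of $E$, we get
\[
E\ge\frac{(\varrho-1)^2}{4\varrho}+g(\phi)+\frac{\sin^2(\theta+\phi/2)}{\sin^2\theta},\qquad
g(\phi)=\frac{\phi^2}{16}-\cos^2\frac\phi2.
\]
The function $g$ increases for $\phi>0$. Indeed, $8g'(\phi)=\phi+4\sin\phi$, and $\sin\phi\ge\sin4>-\pi/4$ on $[\pi,4]$. In particular, $g(\phi)>g(2\pi/3)>0.024$.

If $\phi\le2\pi-4\theta$, the last term is at least $1$, so $E>1$. If $\phi\ge5.7$, then $g(\phi)>1$, and again $E>1$. In the remaining cases $\log\varrho>\phi(2\pi-\phi)/8$. For $4\le\phi<5.7$ this gives
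\[
1/\varrho<0.67<\sin^22=g(4)\le E.
\]
For $2\pi/3<\phi<4$ it gives $\varrho>e^{\pi^2/9}>2.99$, and so
\[
\varrho E>\tfrac14(\varrho-1)^2+0.024\varrho>1.\qedhere
\]
\end{proof}

\end{document}
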